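\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[AND\^O'S INEQUALITY ON PLANAR SPECTRAL SETS]{AND\^O'S INEQUALITY ON PRODUCTS OF PLANAR SPECTRAL SETS}
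\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far And\^o's inequality survives when the two disks are replaced by arbitrary compact planar sets. Suppose that two commuting operators have complete spectral sets with $h$ holes in total. We prove that the product of these sets is a complete $(1+4\sqrt h)$-spectral set for the pair, whatever their shape. The order $\sqrt h$ is optimal, even for scalar functions of matrices and with a disk as one factor. For ordinary spectral sets, the scalar estimate holds up to a logarithmic factor. If there are infinitely many holes, the product need not be $K$-spectral for any $K$. Finally, we show that the constant one fails on every multiply connected domain with analytic boundary. In particular, And\^o's dilation theorem fails on every annulus.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $X\subset\CC$ be compact and let $T\in\cB(H)$ be a Hilbert space operator with $\sigma(T)\subset X$. We say that $X$ is a \textit{spectral set} for $T$ if
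$$\|f(T)\|\le\|f\|_X:=\sup_{z\in X}\|f(z)\|$$
for every scalar rational function $f$ with poles off $X$, and a \textit{complete spectral set} if this holds for matrix-valued rational functions of all sizes. By a theorem of Arveson, the latter happens exactly when $T$ has a rational dilation to a normal operator with spectrum in $\partial X$ \cite[Chapter 7]{Paulsen}. The bounded components of $\CC\setminus X$ will be called the \textit{holes} of $X$. The two notions coincide for sets without holes \cite[Chapter 4]{Paulsen} and for annuli \cite{Agler}, but not in general \cite{DM}.

Von Neumann \cite{vN} proved that $\overline\DD$ is a spectral set for every contraction. And\^o \cite{Ando} proved that two commuting contractions dilate to commuting unitaries, so that
\begin{equation}\label{ando}
\|G(S_1,S_2)\|\le\|G\|_{\overline\DD\times\overline\DD}
\end{equation}
for all commuting contractions $S_1,S_2$ and all matrix-valued polynomials $G$. For three or more contractions, the scalar inequality is false \cite{Varopoulos}. Our subject is the version of \eqref{ando} in which the disks are replaced by general spectral sets.

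\begin{definition}
Let $T_1,T_2\in\cB(H)$ commute and assume $\sigma(T_j)\subset X_j$. For $F$ holomorphic near $X_1\times X_2$, define $F(T_1,T_2)$ by the iterated Cauchy integral. Then $X_1\times X_2$ is a \textit{$K$-spectral set} for $(T_1,T_2)$ if
$$\|F(T_1,T_2)\|\le K\|F\|_{X_1\times X_2}$$
for all such scalar $F$. It is a \textit{complete $K$-spectral set} if matrix-valued $F$ are allowed as well.
\end{definition}

Assume that each $X_j$ is a spectral set for $T_j$. Is the product a spectral set for the pair? If not, is it $K$-spectral, and on what does $K$ depend? For sets without holes, conformal mapping reduces the matter to \eqref{ando}. For annuli, Pal and Tomar \cite{PT} raised the problem of dilating commuting tuples, and solved it for normal operators. Pal, Pascoe and Tomar \cite{PPT} considered commuting pairs with $\|T_j\|,\|T_j^{-1}\|\le r$, a class that contains all pairs for which $\{1/r\le|z|\le r\}$ is a spectral set of each member. By splitting Laurent series, they showed that the biannulus is $K$-spectral, with a constant that exceeds $9$ and tends to infinity as $r\to1$. We know of no earlier estimate that is independent of the geometry of the sets, and of no earlier example in which the product fails to be $K$-spectral.

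Our first result says that only the number of holes matters.

\begin{theorem}\label{complete}
Let $T_1,T_2\in\cB(H)$ commute. Assume that $X_j$ is a complete spectral set for $T_j$ with $h_j<\infty$ holes, and put $h=h_1+h_2$. Then $X_1\times X_2$ is a complete $K$-spectral set for $(T_1,T_2)$, where
$$K=\min\Big\{1+4\sqrt h,\ \sqrt{(h_1+1)(h_2+1)}\Big\}.$$
\end{theorem}

In view of \cite{Agler}, a product of two annuli that are spectral sets for commuting operators is thus a complete $2$-spectral set, for all radii. For ordinary spectral sets with more holes, we lose only a logarithmic factor in the scalar estimate.

\begin{theorem}\label{scalar}
There is an absolute constant $C$ with the following property. If $T_1,T_2$ commute and $X_1,X_2$ are spectral sets for $T_1,T_2$ with $h<\infty$ holes in total, then $X_1\times X_2$ is a $K$-spectral set for $(T_1,T_2)$ with
$$K=C\sqrt{h+1}\,\log^3(h+2).$$
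\end{theorem}

The square root cannot be improved, and finite connectivity cannot be dropped.

\begin{theorem}\label{lower}
\begin{itemize}
\item[(i)] For each $h\ge1$, there are a disk $X$ with $h$ circular holes and commuting matrices $T,S$ such that $X$ is a complete spectral set for $T$ and $\|S\|\le1$, but $X\times\overline\DD$ is not $\sqrt{h/2}$-spectral for $(T,S)$.
\item[(ii)] There are a disk $X$ with countably many circular holes and commuting operators $T,S$ such that $X$ is a complete spectral set for $T$ and $\|S\|\le1$, but $X\times\overline\DD$ is not $K$-spectral for $(T,S)$ for any $K$.
\end{itemize}
\end{theorem}

Let $K(h_1,h_2)$ be the best constant, scalar or complete, over all commuting pairs having complete spectral sets with at most $h_1$ and $h_2$ holes. Theorems \ref{complete} and \ref{lower} give
$$\tfrac12\sqrt{h_1+h_2}\le K(h_1,h_2)\le1+4\sqrt{h_1+h_2},\qquad \sqrt{h/2}\le K(h,0)\le\sqrt{h+1}.$$

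The sets in Theorem \ref{lower} have very small holes. However, a single hole of any size already destroys the constant one. Call a bounded domain \textit{regular} if its boundary consists of finitely many disjoint analytic Jordan curves.

\begin{theorem}\label{one}
Let $\Omega_1,\Omega_2$ be regular domains, not both simply connected. Then there are commuting operators $T_1,T_2$ such that $\overline{\Omega_j}$ is a complete spectral set for $T_j$, while $\overline{\Omega_1}\times\overline{\Omega_2}$ is not $1$-spectral for $(T_1,T_2)$.
\end{theorem}

Such a pair has no commuting normal dilation with spectrum in $\partial\Omega_1\times\partial\Omega_2$. It is classical that interpolation and commutant lifting on a multiply connected domain cannot be tested on a single Hardy space \cite{Abrahamse, Ball}. Theorem \ref{one} shows that this obstruction is detected by a scalar function of two variables.

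The upper bounds are obtained as follows. We find an ideal $\cI_j$ of codimension $2h_j$ in the algebra of each domain such that the functional calculus on $\cI_1\otimes\cI_2$ is controlled by \eqref{ando}. We extend this restriction to all continuous functions, and then estimate the difference between the extension and the functional calculus. Comparisons of this kind, along a subspace of finite codimension, are familiar in one variable; see Douglas and Paulsen \cite{DP} and, for the annulus, Jury and Tsikalas \cite[proof of Theorem 1.2]{JT}. Here the codimension is infinite. What saves us is that a bilinear form vanishing on $\cI_1\times\cI_2$ has rank at most $2h_1+2h_2$. This is why the sum $h_1+h_2$ appears in place of the product.

Section \ref{prelims} collects background material. In Section \ref{frame}, we use the Ahlfors map to factor the functional calculus through the bidisk. Theorems \ref{complete} and \ref{scalar} are proved in Section \ref{upper}, and Theorems \ref{lower} and \ref{one} in Section \ref{examples}.

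\section{PRELIMINARIES}\label{prelims}

\subsection{Completely bounded maps}
We write $M_m(V)$ for the $m\times m$ matrices over a space $V$, and apply linear maps to such matrices entrywise. Tensor products of function spaces are algebraic and carry the supremum norm.

We use Wittstock's extension theorem and the representation theorem for completely bounded maps \cite[Theorems 8.2 and 8.4]{Paulsen}. A completely bounded map from a subspace of $C(Y)$ into $\cB(H)$ extends to $C(Y)$ with the same completely bounded norm. If that norm is at most $1$, the extension has the form $f\mapsto V^*\rho(f)W$, where $\rho$ is a unital $*$-representation and $V,W$ are contractions.

The next lemma is standard.

\begin{lemma}\label{mobius}
Let $\sigma(T)\subset X$ and $b\in X$. Assume that $\|f(T)\|\le1$ for every matrix-valued rational function $f$ with $\|f\|_X\le1$ and $f(b)=0$. Then $X$ is a complete spectral set for $T$.
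\end{lemma}
\begin{proof}
For a strict contraction $a$, the map
$$\theta_a(w)=(1-aa^*)^{-1/2}(w-a)(1-a^*w)^{-1}(1-a^*a)^{1/2}$$
sends contractions to contractions and has inverse $\theta_{-a}$. Let $\|f\|_X<1$, and put $a=f(b)$ and $g=\theta_a\circ f$. Then $\|g(T)\|\le1$ by assumption, and $f(T)=\theta_{-a\otimes I}(g(T))$.
\end{proof}

\subsection{Regular domains}\label{regular}
Let $\Omega$ be a regular domain with $h$ holes and put $n=h+1$. Let $\cA(\Omega)\subset C(\partial\Omega)$ consist of the functions holomorphic in $\Omega$ and continuous on $\overline\Omega$. We identify functions in the Hardy spaces of $\Omega$ with their boundary values. The following facts can be found in \cite{Ahlfors, Bell, Fisher}.

\begin{itemize}
\item[(F1)] Fix $\lambda\in\Omega$. The \textit{Ahlfors map} $\phi$ maximizes $|f'(\lambda)|$ over the unit ball of $H^\infty(\Omega)$. It vanishes at $\lambda$, is holomorphic near $\overline\Omega$, and is an $n$-to-one branched covering of $\DD$. It maps each boundary curve diffeomorphically onto $\TT$. By the Riemann--Hurwitz formula, $\phi'$ has $2h$ zeros in $\Omega$, counted with multiplicity.
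\item[(F2)] If $u\in L^\infty(\partial\Omega)$ and $\int_{\partial\Omega}uf\,dz=0$ for all $f\in\cA(\Omega)$, then $u\in H^\infty(\Omega)$.
\item[(F3)] The real measures on $\partial\Omega$ that annihilate $\cA(\Omega)$ have a basis $\nu_1,\dots,\nu_h$ with smooth densities. The harmonic extension of a bounded real function $v$ on $\partial\Omega$ has a single-valued conjugate if and only if $\int v\,d\nu_k=0$ for all $k$.
\end{itemize}

We call $T$ \textit{(completely) contractive over $\Omega$} if $\sigma(T)\subset\Omega$ and the map $f\mapsto f(T)$ is (completely) contractive on $H^\infty(\Omega)$.

\begin{lemma}\label{reduction}
In proving Theorem \ref{complete} (resp.\ Theorem \ref{scalar}), we may assume that $X_j=\overline{\Omega_j}$ with $\Omega_j$ regular, that $T_j$ is completely contractive (resp.\ contractive) over $\Omega_j$, and that the entries of $F$ lie in $\cA(\Omega_1)\otimes\cA(\Omega_2)$.
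\end{lemma}
\begin{proof}
Approximating the Cauchy integral by Riemann sums, we may take the entries of $F$ to be finite sums of products of rational functions of one variable.

Let $X$ be one of the two sets, $T$ the corresponding operator, and $U$ a neighborhood of $X$. In each component $G$ of $\widehat\CC\setminus X$, choose a nonempty connected open set $G'\supset G\setminus U$ that has closure in $G$ and is bounded by finitely many disjoint analytic Jordan curves. Put $\Omega=\widehat\CC\setminus\bigcup\overline{G'}$. Then $X\subset\Omega\subset U$, and $\Omega$ is a finite union of regular domains with disjoint closures. Every complementary component of one of these domains contains some $G'$. Hence, none of them has more holes than $X$.

By Runge's theorem, $f\mapsto f(T)$ is (completely) contractive on $H^\infty(\Omega)$. In particular, the indicator functions of the components of $\Omega$ are mapped to contractive idempotents, that is, to orthogonal projections. The projections arising from $T_1$ and $T_2$ commute with each other and with both operators. Thus, the pair is an orthogonal direct sum of pairs of the required kind. The asserted bounds increase with the number of holes, so it remains only to let $U$ shrink to $X$.
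\end{proof}

\subsection{Subspaces of finite codimension}
We need a version of the change of density lemma of Lewis \cite{Lewis}. The proof is the usual maximization of a determinant.

\begin{lemma}\label{lewis}
Let $Y$ be a compact Hausdorff space, $V\subset C(Y)$ a finite-dimensional subspace, and $\cN\subset V$ a subspace of codimension $d\ge1$. There exist a probability measure $\tau$ on $Y$ and functions $e_1,\dots,e_d\in V$, orthonormal in $L^2(\tau)$, such that $\sum_k|e_k|^2\le d$ on $Y$ and
$$f-\sum_k\Big(\int f\overline{e_k}\,d\tau\Big)e_k\in\cN,\qquad\forall f\in V.$$
\end{lemma}
\begin{proof}
Identify $V/\cN$ with $\CC^d$. Call $u\in V^d$ admissible if $\sum_k|u_k|^2\le d$ on $Y$. Choose an admissible $e$ whose image in $(V/\cN)^d$ has determinant of largest modulus. This determinant is nonzero, so there are functionals $\lambda_k$ on $V$ that vanish on $\cN$ and satisfy $\lambda_k(e_l)=\delta_{kl}$. If $u$ is admissible and $t\in\CC$, then $(e+tu)/(1+|t|)$ is admissible, whence
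$$\big|\det\big(I+t[\lambda_k(u_l)]\big)\big|\le(1+|t|)^d.$$
Letting $t\to0$, we obtain $|\sum_k\lambda_k(u_k)|\le d$. By the Hahn--Banach and Riesz theorems, there are a probability measure $\tau$ and Borel functions $w_k$ with $\sum_k|w_k|^2\le d$ such that $\lambda_k(f)=\int f\overline{w_k}\,d\tau$. Now $\int\sum_ke_k\overline{w_k}\,d\tau=d$, which forces $w=e$ almost everywhere. The lemma follows.
\end{proof}

\begin{lemma}\label{split}
Let $\cA_j\subset C(Y_j)$ be subspaces, and let $\cN\subset\cA_2$ have codimension at most $d$. Every $F\in M_m(\cA_1\otimes\cA_2)$ with $\|F\|\le1$ can be written as
$$F=\sum_kF_k\otimes e_k+R,$$
where the sum is finite, $F_k\in M_m(\cA_1)$, $e_k\in\cA_2$, $R\in M_m(\cA_1\otimes\cN)$, and
$$\sum_kF_kF_k^*\le I,\qquad\sum_kF_k^*F_k\le I,\qquad\sum_k|e_k|^2\le d.$$
\end{lemma}
\begin{proof}
Choose a finite-dimensional $V\subset\cA_2$ with $F\in M_m(\cA_1\otimes V)$. If $V\subset\cN$, take $R=F$. Otherwise, apply Lemma \ref{lewis} to $V$ and $V\cap\cN$, and put $F_k(z)=\int F(z,w)\overline{e_k(w)}\,d\tau(w)$. The first two estimates are Bessel's inequality for $F(z,\cdot)^*\xi$ and $F(z,\cdot)\xi$, where $\xi\in\CC^m$.
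\end{proof}

\section{FACTORING THROUGH THE BIDISK}\label{frame}

\subsection{The Ahlfors frame}
Let $\Omega$, $h$, $n$ and $\phi$ be as in Subsection \ref{regular}. For $\zeta\in\TT$, let $z_1(\zeta),\dots,z_n(\zeta)$ be the preimages of $\zeta$ on the $n$ boundary curves. The measure $d\omega=d\phi/(2\pi i\phi)$ on $\partial\Omega$ is positive and comparable to arc length, and
$$\int_{\partial\Omega}u\,d\omega=\int_\TT\sum_{a=1}^nu(z_a(\zeta))\,\frac{|d\zeta|}{2\pi}.$$
Give $H^2=H^2(\Omega)$ the norm of $L^2(\omega)$. Multiplication by $\phi$ is an isometry of $H^2$ whose range has codimension $n$. Fix an orthonormal basis $\psi_1,\dots,\psi_n$ of $H^2\ominus\phi H^2$, and write $\psi=(\psi_1,\dots,\psi_n)$ for the corresponding row. Expansions in powers of the Ahlfors map are classical, see \cite{Bell}; we use the weight $\omega$ because it makes the matrix below unitary. Finally, set
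$$\cI=\phi'\cA(\Omega).$$
By (F1), this is an ideal of codimension $2h$ in $\cA(\Omega)$.

\begin{lemma}\label{framelemma}
The matrix $U(\zeta)=[\psi_k(z_a(\zeta))]_{a,k}$ is unitary for almost every $\zeta\in\TT$. Moreover:
\begin{itemize}
\item[(i)] $\psi_k\in H^\infty(\Omega)$, $\sum_k|\psi_k|^2\le1$, and $\overline{\psi_k}\phi'\in H^\infty(\Omega)$.
\item[(ii)] For $f\in\cA(\Omega)$, the column $\Lambda_0f=U^*\,(f(z_a))_a$ has entries in $H^\infty(\DD)$, and $f=\psi\cdot(\Lambda_0f\circ\phi)$.
\item[(iii)] For $f\in\cI$, the matrix $\Lambda f=U^*\diag(f(z_a))\,\overline U$ has entries in $H^\infty(\DD)$, and $f=\psi\cdot(\Lambda f\circ\phi)\cdot\psi^t$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\int\phi^j\psi_k\overline{\psi_l}\,d\omega=\delta_{j0}\delta_{kl}$ for $j\ge0$, and hence for all $j\in\mathbb Z$ by conjugation. These integrals are the Fourier coefficients of $\sum_a\psi_k(z_a)\overline{\psi_l(z_a)}$. So the columns of $U$ are orthonormal, and $U$ is unitary.

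Its rows are then unit vectors, that is, $\sum_k|\psi_k|^2=1$ a.e.\ on $\partial\Omega$. This gives the first two claims of (i). For $f\in\cA(\Omega)$,
$$\int_{\partial\Omega}f\,\overline{\psi_k}\phi'\,dz=2\pi i\,\langle\phi f,\psi_k\rangle=0.$$
By (F2), $g_k:=\overline{\psi_k}\phi'$ belongs to $H^\infty(\Omega)$.

Now let $j\ge1$. The Fourier coefficient of index $-j$ of $(\Lambda_0f)_k$ is $\langle\phi^jf,\psi_k\rangle=0$. For $f\in\cI$, the same coefficient of $(\Lambda f)_{kl}$ is
$$\int f\,\overline{\psi_k}\,\overline{\psi_l}\,\phi^j\,d\omega=\frac1{2\pi i}\int_{\partial\Omega}\frac f{\phi'}\,g_kg_l\,\phi^{j-1}\,dz=0,$$
by Cauchy's theorem. Hence, both functions have entries in $H^\infty(\DD)$. Finally, $U\Lambda_0f=(f(z_a))_a$ and $U(\Lambda f)U^t=\diag(f(z_a))$. Thus, the formulas in (ii) and (iii) hold a.e.\ on $\partial\Omega$, and so also in $\Omega$.
\end{proof}

\subsection{Consequences of And\^o's theorem}
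If $T$ is contractive over $\Omega$, let $r(T)$ be the larger of the norms of the row $\psi(T)$ and the column $\psi^t(T)$. By Lemma \ref{framelemma}(i), $r(T)\le1$ whenever $T$ is completely contractive over $\Omega$. Given two regular domains, we attach the index $j$ to the objects associated with $\Omega_j$, and write $\cA_j=\cA(\Omega_j)$.

\begin{proposition}\label{bidisk}
Let $T_1,T_2$ commute, with $T_j$ contractive over $\Omega_j$, and put $r_j=r(T_j)$. Then:
\begin{itemize}
\item[(i)] $\|F(T_1,T_2)\|\le r_1r_2\sqrt{n_1n_2}\,\|F\|$ for all $F\in M_m(\cA_1\otimes\cA_2)$.
\item[(ii)] $\|F(T_1,T_2)\|\le r_1^2r_2^2\,\|F\|$ for all $F\in M_m(\cI_1\otimes\cI_2)$.
\item[(iii)] $\|f(T_j)\|\le r_j^2\,\|f\|$ for all $f\in M_m(\cI_j)$.
\end{itemize}
\end{proposition}
\begin{proof}
The operators $S_j=\phi_j(T_j)$ are commuting contractions with spectra in $\DD$. Therefore, \eqref{ando} holds for every bounded holomorphic matrix function $G$ on $\DD^2$. Let $P$ and $Q$ be the row and the column formed by the $n_1n_2$ products $\psi_{1,k}(T_1)\psi_{2,l}(T_2)$, tensored with $I_m$. Both have norm at most $r_1r_2$.

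For (ii), let $G=(\Lambda_1\otimes\Lambda_2)F$. At almost every point of $\TT^2$, $G$ is a block diagonal matrix of boundary values of $F$, multiplied on both sides by unitaries. Hence, $\|G\|\le\|F\|$ on $\DD^2$. Lemma \ref{framelemma}(iii) gives
$$F(T_1,T_2)=P\,G(S_1,S_2)\,Q,$$
and (ii) follows. The same argument in one variable proves (iii).

For (i), let $G=(\Lambda_{0,1}\otimes\Lambda_{0,2})F$. On $\TT^2$, this is a unitary times a column of $n_1n_2$ boundary values of $F$, so $\|G\|\le\sqrt{n_1n_2}\,\|F\|$. By Lemma \ref{framelemma}(ii), $F(T_1,T_2)=P\,G(S_1,S_2)$.
\end{proof}

\section{UPPER BOUNDS}\label{upper}

Throughout this section, we work in the setting of Lemma \ref{reduction}.

\subsection{Complete spectral sets}

\begin{proof}[Proof of Theorem \ref{complete}]
Here $r_1,r_2\le1$, so the bound $\sqrt{(h_1+1)(h_2+1)}$ is Proposition \ref{bidisk}(i).

By Proposition \ref{bidisk}(ii), the functional calculus is completely contractive on $\cI_1\otimes\cI_2$. Hence, there are a unital $*$-representation $\rho$ of $C(\partial\Omega_1\times\partial\Omega_2)$ on a Hilbert space $H'$ and contractions $V,W:H\to H'$ such that
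$$\Psi(F):=F(T_1,T_2)-V^*\rho(F)W\qquad(F\in\cA_1\otimes\cA_2)$$
vanishes on $\cI_1\otimes\cI_2$. For $f\in\cA_1$ and $g\in\cA_2$, define
$$\alpha(f)=\begin{pmatrix}f(T_1)&-V^*\rho(f\otimes1)\end{pmatrix},\qquad\beta(g)=\begin{pmatrix}g(T_2)\\ \rho(1\otimes g)W\end{pmatrix}.$$
Then $\Psi(f\otimes g)=\alpha(f)\beta(g)$, and $\alpha,\beta$ have completely bounded norm at most $\sqrt2$.

Let $E$ be the orthogonal projection of $H\oplus H'$ onto the closed span of $\beta(\cI_2)H$. Write $\Psi=\Psi_1+\Psi_2$, where
$$\Psi_1(f\otimes g)=\alpha(f)E\beta(g),\qquad\Psi_2(f\otimes g)=\alpha(f)(I-E)\beta(g).$$
By construction, $\Psi_2$ vanishes on $\cA_1\otimes\cI_2$. Since $\alpha(\cI_1)\beta(\cI_2)=0$, the map $\Psi_1$ vanishes on $\cI_1\otimes\cA_2$.

Let $F\in M_m(\cA_1\otimes\cA_2)$ with $\|F\|\le1$, and apply Lemma \ref{split} with $\cN=\cI_2$ and $d=2h_2$. We obtain
$$\Psi_2(F)=\sum_k\alpha(F_k)\big(I_m\otimes(I-E)\beta(e_k)\big).$$
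This is the product of a row of norm at most $\sqrt2$ and a column of norm at most $\sqrt2\sqrt{2h_2}$. Thus, $\|\Psi_2(F)\|\le2\sqrt{2h_2}$.

Next, apply Lemma \ref{split} with the variables interchanged and $\cN=\cI_1$. Then $\Psi_1(F)$ is the product of a row of norm at most $\sqrt2\sqrt{2h_1}$ and a column of norm at most $\sqrt2$. Altogether,
$$\|F(T_1,T_2)\|\le1+2\sqrt{2h_1}+2\sqrt{2h_2}\le1+4\sqrt{h_1+h_2}.\qedhere$$
\end{proof}

\begin{remark}
Combine Theorem \ref{complete} with the similarity theorem of Paulsen and the dilation theorem of Arveson \cite[Theorem 9.1 and Chapter 7]{Paulsen}. This yields an invertible $R$ with $\|R\|\|R^{-1}\|\le1+4\sqrt h$ such that $(RT_1R^{-1},RT_2R^{-1})$ has a rational dilation to a commuting normal pair with spectrum in $\partial X_1\times\partial X_2$. By Theorem \ref{lower}, the order $\sqrt h$ is optimal here too, and for infinitely many holes no such $R$ need exist.
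\end{remark}

\subsection{Spectral sets}
Without complete contractivity, we have to estimate rows and columns of functions of $T$. Let $\Omega$ be regular with $h$ holes, and put
$$q=\lceil\log(h+2)\rceil,\qquad L=\sqrt{30q}.$$
We use the following elementary estimate. Let $f_k\in C(Y)$ be finitely many functions with $\sum_k|f_k|^2\le1$, and let $g=\sum_k\gamma_kf_k$, where the $\gamma_k$ are independent standard complex Gaussian variables. Suppose that a seminorm $p$ and a probability measure $\tau$ satisfy
\begin{equation}\label{nik}
p(f)^{2q}\le5hq\int|f|^{2q}\,d\tau
\end{equation}
on the span of the $f_k$. Since $\EE|g(y)|^{2q}\le q!\le q^q$ for each $y\in Y$, we obtain
\begin{equation}\label{gauss}
\EE\,p(g)^2\le(5hq)^{1/q}\,q\le L^2.
\end{equation}
If $\Phi$ is a linear map with $\|\Phi(f)\|\le p(f)$, then the row and the column formed by the $\Phi(f_k)$ have norm at most $L$. Indeed, $\sum_k\Phi(f_k)^*\Phi(f_k)=\EE\,\Phi(g)^*\Phi(g)$, and likewise in the opposite order.

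\begin{lemma}\label{rowpsi}
If $T$ is contractive over $\Omega$, then $r(T)\le L$.
\end{lemma}
\begin{proof}
For $h=0$ we have $n=1$, and the claim is trivial. Let $h\ge1$, and consider
$$V=\{u\in H^\infty(\Omega):\ \overline u\,(\phi')^q\in H^\infty(\Omega)\}.$$
The conjugate-linear map $u\mapsto\overline u(\phi')^q$ sends $V$ into $H^\infty/(\phi')^qH^\infty$, a space of dimension $2hq$. If $u$ lies in its kernel, then both $u$ and $\overline u$ belong to $H^\infty$, so $u$ is constant. Therefore, $\dim V\le2hq+1\le5hq$.

Identify $L^\infty(\partial\Omega)$ with some $C(Y)$. Lemma \ref{lewis} with $\cN=0$ provides $\tau$ such that $\|u\|_\infty^2\le5hq\int|u|^2\,d\tau$ for $u\in V$. By Lemma \ref{framelemma}(i), $f^q\in V$ for every $f$ in the span of the $\psi_k$. Hence, \eqref{nik} holds with $p(f)=\|f\|_\infty$, and we may take $\Phi(f)=f(T)$.
\end{proof}

The proof of the next lemma uses the standard separation argument for Jensen measures, see \cite{Gamelin}.

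\begin{lemma}\label{distance}
Let $h\ge1$. There is a probability measure $\tau$ on $\partial\Omega$ such that
$$\dist(f,\cI)^{2q}\le5h\int|f|^{2q}\,d\tau,\qquad\forall f\in\cA(\Omega).$$
\end{lemma}
\begin{proof}
Let $\cM$ be the set of probability measures on $\partial\Omega$ that annihilate $\cI$. It is compact, and it contains the harmonic measure of any zero of $\phi'$. Since $\cA(\Omega)/\cI$ has real dimension $4h$, (F3) shows that the real span of $\cM$ has dimension $d\le5h$. Choose $\mu_1,\dots,\mu_d\in\cM$ with determinant of largest modulus in this span. By Cramer's rule, every $\mu\in\cM$ equals $\sum t_k\mu_k$ with $|t_k|\le1$. Thus, $\mu\le d\tau$, where $\tau=\frac1d\sum\mu_k$. By H\"older's inequality, it now suffices to show that
$$\dist(f,\cI)\le\sup_{\mu\in\cM}\int|f|\,d\mu.$$
Let $\epsilon>0$, choose $c>\sup_{\cM}\int(|f|+\epsilon)\,d\mu$, and put $u=\log((|f|+\epsilon)/c)$. Jensen's inequality gives $\int u\,d\mu<0$ for all $\mu\in\cM$. If $u+\Re\cI$ contained no strictly negative function, the Hahn--Banach theorem would produce $\mu\in\cM$ with $\int u\,d\mu\ge0$. So there is $v\in\cI$ with $u+\Re v<0$ on $\partial\Omega$. Then $\|fe^v\|<c$ and $f-fe^v\in\cI$.
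\end{proof}

\begin{proposition}\label{rows}
Let $T$ be contractive over $\Omega$, and let $f_k\in\cA(\Omega)$ be finitely many functions with $\sum_k|f_k|^2\le1$. Then the row and the column formed by the $f_k(T)$ have norm at most $3L^3$.
\end{proposition}
\begin{proof}
By Proposition \ref{bidisk}(iii) and Lemma \ref{rowpsi}, the map $f\mapsto f(T)$ has completely bounded norm at most $L^2$ on $\cI$. Extend it to a map $\Phi$ on $C(\partial\Omega)$ with the same bound. If $h=0$, then $\cI=\cA(\Omega)$ and we are done.

Otherwise, $\Psi(f)=f(T)-\Phi(f)$ vanishes on $\cI$, so $\|\Psi(f)\|\le(1+L^2)\dist(f,\cI)$. By Lemma \ref{distance} and \eqref{gauss}, the row and the column of the $\Psi(f_k)$ have norm at most $(1+L^2)L$. Those of the $\Phi(f_k)$ have norm at most $L^2$. The sum of these two bounds is at most $3L^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
Define $L$ using $h=h_1+h_2$. Fix unit vectors $x,y\in H$, and put $\ell(F)=\langle F(T_1,T_2)x,y\rangle$ for $F\in\cA_1\otimes\cA_2$. By Proposition \ref{bidisk}(ii) and Lemma \ref{rowpsi}, there is a measure $\mu$ on $\partial\Omega_1\times\partial\Omega_2$ with $\|\mu\|\le L^4$ such that
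$$b(F):=\ell(F)-\int F\,d\mu$$
vanishes on $\cI_1\otimes\cI_2$. If $\sum|f_k|^2\le1$ and $\sum|g_k|^2\le1$, Proposition \ref{rows} gives
\begin{equation}\label{bil}
\Big|\sum_kb(f_k\otimes g_k)\Big|\le9L^6+L^4\le10L^6.
\end{equation}

For $g\in\cI_2$, the functional $f\mapsto b(f\otimes g)$ belongs to the annihilator of $\cI_1$, which has dimension $2h_1$. Consequently,
$$\cN=\{g\in\cI_2:\ b(f\otimes g)=0\text{ for all }f\in\cA_1\}$$
has codimension at most $2h_1$ in $\cI_2$, and at most $2h$ in $\cA_2$. Lemma \ref{split} and \eqref{bil} now yield $|b(F)|\le10L^6\sqrt{2h}\,\|F\|$. Hence,
$$|\ell(F)|\le\big(L^4+10L^6\sqrt{2h}\big)\|F\|.$$
Since $L^2\le30(1+\log(h+2))$, the theorem follows.
\end{proof}

\section{LOWER BOUNDS}\label{examples}

\subsection{Many holes}
Our examples are built from lacunary Hankel matrices. The following lemma is a form of Paley's inequality \cite{Paley}. Triangular operators with such Hankel corners are familiar from Pisier's work on the similarity problem \cite{Pisier}.

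Fix $h\ge1$. Let $\mathcal E=\CC^{2^{h-1}}$, with standard basis $e_0,e_1,\dots$, and let $J$ be the truncated shift: $Je_l=e_{l+1}$, with the last basis vector sent to $0$. For $1\le k\le h$, put $n_k=2^{k-1}-1$. Let $\Gamma_k$ be the matrix whose $(l,l')$ entry is $1$ if $l+l'=n_k$, and $0$ otherwise. Then $\|\Gamma_k\|=1$ and
\begin{equation}\label{hankel}
\Gamma_kJ=J^*\Gamma_k,\qquad\langle\Gamma_kJ^{n_k}e_0,e_0\rangle=1.
\end{equation}

\begin{lemma}\label{paley}
If $B_1,\dots,B_h$ are contractions, then $\|\sum_kB_k\otimes\Gamma_k\|\le\sqrt{2h-1}$.
\end{lemma}
\begin{proof}
The $\Gamma_k$ have nonnegative entries, so the norm in question is at most $\|\sum_k\Gamma_k\|$. Let $H_k=\Gamma_1+\dots+\Gamma_k$, viewed as a matrix of size $2^{k-1}$. Then $H_1=(1)$ and
$$H_{k+1}=\begin{pmatrix}H_k&R\\R&0\end{pmatrix},$$
where $R$ is a permutation matrix. Hence, $\|H_{k+1}\|^2\le\|H_k\|^2+2$.
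\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
(i) Since $h/\sqrt{2h-1}>\sqrt{h/2}$, we can choose $t,\delta>0$ with
\begin{equation}\label{params}
t\big(\sqrt{2h-1}+h\delta\big)<1,\qquad th(1-\delta)>\sqrt{h/2}.
\end{equation}
Choose linearly independent unit vectors $v_1,\dots,v_h\in\CC^h$ within distance $\delta$ of a unit vector $v$. Let $\Pi_k$ be the idempotents with $\Pi_kv_l=\delta_{kl}v_l$. Define $G_k:\mathcal E\to\mathcal E\otimes\CC^h$ by $G_k\xi=\Gamma_k\xi\otimes v_k$. Below, $\epsilon>0$ is small, and the implied constants depend only on the choices made so far.

On $\mathcal E\oplus(\mathcal E\otimes\CC^h)$, consider
$$S=\begin{pmatrix}J&0\\0&J^*\otimes I\end{pmatrix},\qquad E_k=\begin{pmatrix}0&0\\ \epsilon^{-1}tG_k&I\otimes\Pi_k\end{pmatrix}.$$
Then $\|S\|\le1$ and $E_kE_l=\delta_{kl}E_k$. By \eqref{hankel}, each $E_k$ commutes with $S$. Put
$$c_k=k\epsilon^2,\qquad a_k=c_k+\epsilon^4,\qquad X=\overline\DD\setminus\bigcup_{k=1}^h\{|z-c_k|<\epsilon^5\},\qquad T=\sum_ka_kE_k.$$
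Then $T$ commutes with $S$, $\sigma(T)\subset\{0,a_1,\dots,a_h\}\subset X$, and
\begin{equation}\label{calc}
f(T)=f(0)\otimes I+\sum_k\big(f(a_k)-f(0)\big)\otimes E_k.
\end{equation}

We first show that $X$ is a complete spectral set for $T$. Let $f$ be a matrix-valued rational function with $\|f\|_X\le1$ and $f(0)=0$. Cauchy's formula gives $f=f_0+\sum_{l=1}^hf_l$ in the interior of $X$, where $f_0$ is the integral over $\TT$ and $f_l$ the integral over the $l$-th small circle. We have
$$\|f_0(a_k)-f_0(0)\|=O(\epsilon^2),\qquad\|f_l(z)\|\le\frac{\epsilon^5}{|z-c_l|-\epsilon^5}.$$
Thus, $f_l(0)=O(\epsilon^3)$, $f_l(a_k)=O(\epsilon^3)$ for $l\ne k$, and $\|f_k(a_k)\|\le\epsilon/(1-\epsilon)$. It follows that $\|f(a_k)\|\le\epsilon(1+O(\epsilon))$, uniformly in $f$ and in the size of the matrices.

In the lower left corner of \eqref{calc}, replace each $v_k$ by $v$ and apply Lemma \ref{paley}. This gives
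$$\|f(T)\|\le t(1+O(\epsilon))\big(\sqrt{2h-1}+h\delta\big)+O(\epsilon).$$
By \eqref{params}, the right side is less than $1$ for small $\epsilon$. Lemma \ref{mobius} now applies.

Next, let
$$u_k(z)=\frac{\epsilon^5}{z-c_k},\qquad F(z,s)=\sum_{k=1}^hu_k(z)s^{n_k}.$$
A point $z$ satisfies $|z-c_k|<\epsilon^2/2$ for at most one $k$. Hence,
\begin{equation}\label{Fbound}
|F(z,s)|\le1+2h\epsilon^3\quad\text{for all }z\in\CC\text{ outside the holes and all }|s|\le1.
\end{equation}
Also, $u_k(0)=O(\epsilon^3)$ and $u_k(a_l)=\epsilon\delta_{kl}+O(\epsilon^3)$. By \eqref{calc},
$$u_k(T)=\begin{pmatrix}0&0\\tG_k&0\end{pmatrix}+O(\epsilon).$$
Using \eqref{hankel}, we conclude that
$$\big\langle F(T,S)(e_0\oplus0),\,0\oplus(e_0\otimes v)\big\rangle=t\sum_k\langle v_k,v\rangle+O(\epsilon).$$
The modulus of the main term is at least $th(1-\delta)$. So \eqref{params} gives
$$\|F(T,S)\|>\sqrt{h/2}\,(1+2h\epsilon^3)$$
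for small $\epsilon$. Together with \eqref{Fbound}, this proves (i).

(ii) Let $X_h,T_h,S_h,F_h$ be the objects constructed in (i), and put $\alpha_h(z)=2^{-h}(1+z/4)$. The disks $\alpha_h(\overline\DD)$, $h\ge1$, are disjoint subsets of $\DD$. Let $X$ be obtained from $\overline\DD$ by removing the images under $\alpha_h$ of the holes of $X_h$, for all $h$. Set
$$T=\bigoplus_h\alpha_h(T_h),\qquad S=\bigoplus_hS_h.$$
Since $X\supset\alpha_h(X_h)$, the set $X$ is a complete spectral set for every summand of $T$, and hence for $T$. By \eqref{Fbound}, the rational function $F_h(\alpha_h^{-1}(z),s)$ shows that $X\times\overline\DD$ is not $\sqrt{h/2}$-spectral for $(T,S)$. Since $h$ is arbitrary, we are done.
\end{proof}

\subsection{Failure of the constant one}
Let $\Omega$ be a regular domain with $h\ge1$ holes. We first construct a test function whose derivative in the second variable has no square root.

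\begin{lemma}\label{cfunction}
There is a function $c$, meromorphic near $\overline\Omega$, with the following properties. It has no zeros or poles in $\Omega$, and no holomorphic square root there. On $\partial\Omega$, its zeros have even order, its poles have order two, and it is negative at all other points.
\end{lemma}
\begin{proof}
Fix a point $z_0$ in a hole. Choose a piecewise smooth real function $v_0$ on $\partial\Omega$ such that $(z-z_0)e^{iv_0(z)}<0$ and all its jumps equal $\pm2\pi$. We will add a step function to $v_0$ so as to meet the conditions in (F3). Write $\nu=(\nu_1,\dots,\nu_h)$.

The $\nu_k$ are linearly independent. So we can choose points $p_1,\dots,p_h\in\partial\Omega$, away from the jumps of $v_0$, at which the values of the density of $\nu$ form a basis of $\mathbb R^h$. Take small disjoint arcs around these points that avoid the jumps. For $w=(w_1,\dots,w_h)$ in the product of these arcs, put
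$$\Theta(w)=\sum_k\int_{p_k}^{w_k}d\nu,$$
with oriented integrals. By the inverse function theorem, the range of $\Theta$ contains a ball $\{|x|<\eta\}$.

Let $N>|\int v_0\,d\nu|/(\pi\eta)$ be an integer. Choose $w^1,\dots,w^N$, with all $Nh$ coordinates distinct, such that $|\Theta(w^l)|<\eta/2$. Then there is $w$ with
$$\Theta(w)=\frac1N\sum_l\Theta(w^l)-\frac1{2\pi N}\int v_0\,d\nu.$$
For each $k$ and $l$, add to $v_0$ the step function supported in the $k$-th arc that jumps up by $2\pi$ at $w_k^l$ and down by $2\pi$ at $w_k$. Here $\partial\Omega$ is traversed in the positive direction. The resulting function $v$ satisfies $\int v\,d\nu=0$ and $e^{iv}=e^{iv_0}$. Its jumps are multiples of $2\pi$, and all its upward jumps equal $2\pi$.

By (F3), there is a holomorphic function $\kappa$ on $\Omega$ whose imaginary part is the harmonic extension of $v$. Put $c=(z-z_0)e^\kappa$. This function has no zeros in $\Omega$. It has no square root there, because $z-z_0$ has none.

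Let $t$ be a local conformal coordinate at a boundary point, in which the point is $t=0$ and $\Omega$ is the upper half-plane. Suppose that $v$ jumps by $-2\pi m$ there, where $m\ge-1$ and $m=0$ is allowed. A local branch of $\arg c-2m\arg t$ is bounded and harmonic, with a constant boundary value in $\pi+2\pi\mathbb Z$. By Schwarz reflection, $c/t^{2m}$ extends holomorphically across the boundary and is negative on it.
\end{proof}

\begin{lemma}\label{test}
There are functions $A,\Delta$, holomorphic near $\overline\Omega$, such that:
\begin{itemize}
\item[(i)] $\Delta$ has no zeros and no holomorphic square root in $\Omega$;
\item[(ii)] $|A|^2+|\Delta|=1$ on $\partial\Omega$;
\item[(iii)] for $0<\rho<1$, the function
$$F_\rho(z,s)=A(z)+\frac{\rho s\,\Delta(z)}{1-\rho sA(z)}$$
is holomorphic near $\overline\Omega\times\overline\DD$ and bounded by $1$ on this set.
\end{itemize}
\end{lemma}
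\begin{proof}
Let $c$ be as in Lemma \ref{cfunction}. Near each point of $\overline\Omega$, the square root $\beta=\sqrt c$ is meromorphic and defined up to sign. It is purely imaginary on $\partial\Omega$ and has only simple poles. Put
$$g=M\sum_p\frac{\phi(p)+\phi}{\phi(p)-\phi},$$
where $p$ runs over the poles of $c$ and $M>0$. Then $\Re g\ge0$ in $\Omega$, and $g$ is purely imaginary on $\partial\Omega$ away from its poles.

We claim that $\Re g\ge|\Re\beta|$ in $\Omega$ if $M$ is large. The difference is single-valued and superharmonic. It has nonnegative lower limit at each boundary point where $\beta$ is finite. At a pole of $\beta$, use a coordinate $t$ as in the previous proof. For some $a>0$ and $b\in\mathbb R$ independent of $M$,
$$\Re g=Ma\,\frac{\Im t}{|t|^2}+o(1),\qquad\Re\beta=b\,\frac{\Im t}{|t|^2}+o(1).$$
If $Ma>|b|$ at each pole, the claim follows from the minimum principle.

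Consequently, the locally defined functions $\theta_\pm=(g\pm\beta-1)/(g\pm\beta+1)$ are holomorphic on $\overline\Omega$, bounded by $1$, and unimodular on $\partial\Omega$. Set
$$A=\frac{\theta_++\theta_-}2,\qquad B=\frac{\theta_+-\theta_-}2=\frac{2\beta}{(g+1)^2-c},\qquad\Delta=B^2.$$
The functions $A$ and $\Delta$ are single-valued. Property (i) is inherited from $c$, and (ii) is the parallelogram law. Finally, the matrix $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$ is normal with eigenvalues $\theta_\pm$, so it is a contraction. Its transfer function $A+sB(1-sA)^{-1}B$ is therefore bounded by $1$ for $|s|<1$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
We may assume that $\Omega=\Omega_1$ is multiply connected. Let $A,\Delta,F_\rho$ be as in Lemma \ref{test}. Fix $a\in\Omega$, and let $\omega_z$ denote harmonic measure at $z$. For $\epsilon>0$, put
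$$d\mu=\frac{d\omega_a}{|\Delta|+\epsilon}.$$
Regard $H^2=H^2(\Omega)$ as a subspace of $L^2(\mu)$, and let $k\in H^2$ be the reproducing kernel at $a$. Let $\overline{H^2}\subset L^2(\mu)$ be the space of complex conjugates. On the external direct sum $H^2\oplus\overline{H^2}$, define
$$T=M_z|_{H^2}\oplus P_{\overline{H^2}}M_z|_{\overline{H^2}},\qquad S(u\oplus\overline v)=0\oplus\frac{u(a)}{\|k\|^2}\,\overline k.$$
For rational $f$ with poles off $\overline\Omega$, the space $H^2$ is invariant under $M_f$, and $\overline{H^2}$ under $M_f^*$. So $f(T)$ is the direct sum of the two compressions of $M_f$, and $\overline\Omega$ is a complete spectral set for $T$. The compression of $M_z$ to $\overline{H^2}$ maps $\overline k$ to $a\overline k$, whence $TS=aS=ST$. Also, $\|S\|=1$ and $S^2=0$. Therefore,
$$F_\rho(T,S)=A(T)+\rho\Delta(a)S.$$

We claim that $\|F_\rho(T,S)\|>1$ for some $\epsilon$ and $\rho$. Suppose not. Then $A(T)+\Delta(a)S$ is a contraction for every $\epsilon$.

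For any contraction $\left(\begin{smallmatrix}A_1&0\\R&A_2\end{smallmatrix}\right)$ and any vectors $x,y$, we have
\begin{equation}\label{parrott}
2|\langle Rx,y\rangle|\le\big(\|x\|^2-\|A_1x\|^2\big)+\big(\|y\|^2-\|A_2^*y\|^2\big).
\end{equation}
To see this, apply the contraction to $x\oplus A_2^*y$, use $\|\xi\|^2\ge2\Re\langle\xi,y\rangle-\|y\|^2$ for $\xi=Rx+A_2A_2^*y$, and rotate $x$.

Take both $x$ and $y$ to be the constant function $1$. By Lemma \ref{test}(ii), each bracket in \eqref{parrott} equals $\int|\Delta|\,d\mu\le1$, while $\langle Rx,y\rangle=\Delta(a)/\|k\|^2$. Thus, $|\Delta(a)|\le\|k\|^2$. Fix a square root of the number $\Delta(a)$, and put $u_\epsilon=\sqrt{\Delta(a)}\,k/\|k\|^2$. Then
$$u_\epsilon(a)^2=\Delta(a),\qquad\int\frac{|u_\epsilon|^2}{|\Delta|+\epsilon}\,d\omega_a\le1.$$
The functions $u_\epsilon$, $0<\epsilon<1$, are bounded in $L^2(\omega_a)$. Let $u\in H^2$ be a weak limit point as $\epsilon\to0$. By weak lower semicontinuity and monotone convergence, $\int|u|^2/|\Delta|\,d\omega_a\le1$. Moreover, $u(a)^2=\Delta(a)$.

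The function $f=u^2/\Delta$ is holomorphic in $\Omega$, and $f(a)=1$. Since $\Delta$ is holomorphic near $\overline\Omega$ and has no zeros in $\Omega$, $\log|\Delta|$ is the Poisson integral of its boundary values. On the other hand, $\log|u|$ is majorized by the Poisson integral of its boundary values. Jensen's inequality then gives
$$|f(z)|\le\int|f|\,d\omega_z,\qquad\forall z\in\Omega.$$
The right side is harmonic, and is at most $1=|f(a)|$ at $z=a$. By the maximum principle, equality holds throughout $\Omega$. So $|f|$ is harmonic, which forces $f\equiv1$. Then $u^2=\Delta$, contrary to Lemma \ref{test}(i). This proves the claim.

Fix such $\epsilon$ and $\rho$. Let $\phi_2$ be the Ahlfors map of $\Omega_2$ at a point $\lambda$, and put
$$T_1=T,\qquad T_2=\lambda I+S/\phi_2'(\lambda).$$
These operators commute, and $\phi_2(T_2)=S$ because $S^2=0$. Let $f$ be a matrix-valued rational function with $\|f\|_{\overline{\Omega_2}}\le1$ and $f(\lambda)=0$. Applying the extremal property of $\phi_2$ to the functions $\langle f\xi,\eta\rangle$, we get $\|f'(\lambda)\|\le|\phi_2'(\lambda)|$. Hence, $f(T_2)=f'(\lambda)\otimes S/\phi_2'(\lambda)$ is a contraction. By Lemma \ref{mobius}, $\overline{\Omega_2}$ is a complete spectral set for $T_2$.

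The function $F_\rho(z,\phi_2(w))$ is holomorphic near $\overline{\Omega_1}\times\overline{\Omega_2}$ and bounded by $1$ on this set. Its value at $(T_1,T_2)$ is $F_\rho(T,S)$, which has norm greater than $1$.
\end{proof}

Theorem \ref{complete} is sharp in order, whereas Theorem \ref{scalar} is known to be sharp only up to its logarithmic factor. That factor comes entirely from Lemma \ref{rowpsi} and Proposition \ref{rows}. It would disappear if the following question, which we have not resolved, had a positive answer.

\begin{question}
Is there an absolute constant $C$ such that
$$\Big\|\sum_kf_k(T)^*f_k(T)\Big\|\le C\,\Big\|\sum_k|f_k|^2\Big\|_X$$
whenever $X\subset\CC$ is a spectral set for $T$ and the $f_k$ are rational functions with poles off $X$?
\end{question}

\end{document}
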